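\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kk}{\kappa}
\newcommand{\NN}{\hat N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Time-delay correlators with non-ideal leads]{Correlators for the Wigner-Smith matrix of chaotic cavities with non-ideal leads}
\author{Claude}
\date{Autonomous unpublished manuscript}

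\begin{abstract}
We consider a chaotic cavity coupled to $N$ channels through tunnel barriers with arbitrary transmission probabilities bounded away from zero. For $\beta=1,2,4$ and every $v\geq1$, we express the leading order of the $v$-point correlators of the traces $\Tr Q^{\kk}$ of the Wigner-Smith matrix as a finite sum over hypertrees. For equivalent channels the formula is completely explicit. It extends a theorem of Cunden, Mezzadri, Simm and Vivo on ideal leads, and solves their recursion. We also prove that the cumulants have $1/N$ expansions with integer polynomial coefficients, and that at leading order a uniform barrier only rescales the fluctuations of the Wigner time delay.
\end{abstract}

\maketitle

\section{Introduction}
A cavity with $N$ open channels is described by a unitary scattering matrix $S(E)$. The time that a wave spends inside it is measured by the Wigner-Smith matrix
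\be
Q=-i\hbar S^{\dagger}(E)\frac{\partial S(E)}{\partial E}.
\ee
We take the Heisenberg time as the unit. If the dynamics is chaotic and the leads are ideal, the eigenvalues of $(NQ)^{-1}$ form a Laguerre ensemble with Dyson index $\beta=1,2$ or $4$~\cite{BFB}. A real contact, however, transmits a wave in channel $a$ only with some probability $\Gamma_a\leq1$, and then the Laguerre law no longer applies.

This paper is concerned with the joint cumulants $C_v$ of the power traces
\be
\T_{\kk}=N^{\kk-1}\Tr Q^{\kk}.
\ee
For ideal leads, Cunden, Mezzadri, Simm and Vivo~\cite[Theorem~1]{CMSV} found a recursion in $v$ for the generating functions of the leading coefficients $\alpha$ in
\be
N^{2(v-1)}C_v(\T_{\kk_1},\dots,\T_{\kk_v})=\beta^{1-v}\alpha[\kk_1,\dots,\kk_v]+O(1/N).\label{eq:first}
\ee
They left non-ideal couplings aside. Our main result establishes~\eqref{eq:first} for arbitrary $\Gamma_1,\dots,\Gamma_N$ bounded away from zero, with $\alpha$ independent of $\beta$, and gives the generating function for every $v$ as a finite sum over hypertrees. The weights in this sum come from a finite recursion in general. They are elementary functions when all the $\Gamma_a$ are equal.

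The ideal case is now well understood. The cumulants of the Wigner time delay $\T_1$ were found in~\cite{MS}. The conjecture of~\cite{CMSV} that the $\alpha$'s are integers was proved by Cunden, Dahlqvist and O'Connell~\cite{CDO}, to all orders in $1/N$ for $\beta=2$. Finite-$N$ generating functions for $\beta=2$ are given in~\cite{GGR}, and an expansion in $b$-Hurwitz numbers for general $\beta$ in~\cite{Ruzza}.

Much less is known for non-ideal leads. There are exact results for the variance of $\T_1$~\cite{LSSS,FS} and for the density of delay times~\cite{SSS}, and the case $v=1$ was treated semiclassically in~\cite{KR}. Grabsch, Savin and Texier~\cite{GST} wrote the law of $Q$ as a matrix integral. For $\beta=2$ and equivalent channels, Novaes and Kuipers~\cite{NK} conjectured formulae for the averages of Schur polynomials of $Q$. Araujo~\cite{Araujo} recently reduced these averages to Toeplitz determinants and evaluated them for one row and for one column. We know of no earlier determination of the leading cumulants of all orders in the presence of a barrier, in any symmetry class.

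Our aim is also to see which properties of the ideal cumulants survive the barrier. We show that integrality does, at every order in $1/N$ and for all three values of $\beta$. For a uniform barrier positivity survives at leading order, and at all orders when $\beta=2$. For such a barrier we find, moreover, that the leading $v$-th cumulant of $\T_1$, $v\geq2$, is $\Gamma^{-v}$ times its ideal value.

Several ideas are borrowed. The reduction to ideal coupling is that of~\cite{GST}. Our treatment of the loop equations follows the strategy of~\cite{BG,GN}. The operator $\Lambda$ below is a form of the Nazarov--Sklyanin Lax operator~\cite{NS}. Operators similar to our $H_{\kk}$ appear in~\cite{CD}, and cumulants were expanded in paired lattice paths in~\cite{Moll}. Tree formulae of the same shape as ours are known for $\beta=2$ in higher-order free probability~\cite{BCGLS,Hock} and for weighted Hurwitz numbers~\cite{BDKS}; for ideal leads such a formula could also be extracted from~\cite{BDKS} and~\cite{CDO}.

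The paper is organized as follows. Section~\ref{sec:gen} describes the model, and Section~\ref{sec:scheme} sets up the two averages that it involves. Section~\ref{sec:main} states and proves the main result (Theorem~\ref{thm:1}). Integrality (Theorem~\ref{thm:2}) and the scaling law (Theorem~\ref{thm:3}) are the subject of Section~\ref{sec:more}. Two appendices recall the facts on cumulants that we use and derive the loop equation.

\section{Generalities about non-ideal leads}
\label{sec:gen}
Let $\mathcal H_\beta$ be the space of $N\times N$ hermitian matrices with real, complex or quaternion entries, for $\beta=1,2,4$ respectively. We set
\[
b=2/\beta-1,\qquad (\NN,\eta)=(N,1),\ (N,0),\ (2N,-1)\quad\text{for }\beta=1,2,4,
\]
so that $b/N=\eta/\NN$. All matrices are viewed as complex matrices of size $\NN$. We write $\tr$ for the trace normalized by $\tr1=1$, and $\Tr=N\tr$. Thus Kramers pairs are counted once, and we count them once in determinants of elements of $\mathcal H_4$ too. The symbol $\tilde M$ denotes the transpose of $M$ if $\beta=1$, and its dual $\Omega M^{T}\Omega^{-1}$ if $\beta=4$, where $\Omega$ is the symplectic form.

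For ideal leads we use the model of~\cite{BFB}. The scattering matrix is $S_0=U$ if $\beta=2$ and $S_0=\tilde UU$ otherwise, with $U$ Haar distributed in $U(\NN)$. The Wigner-Smith matrix is $Q_0=N^{-1}S_0^{-1/2}W^{-1}S_0^{1/2}$. Here $W\in\mathcal H_\beta$ is positive definite and independent of $S_0$, with density proportional to
\be
(\det W)^{\beta N/2}e^{-\beta N\Tr W/2}.\label{eq:W}
\ee

Let $\Gamma=\mathrm{diag}(\Gamma_1,\dots,\Gamma_N)\in\mathcal H_\beta$ and $\rho=\sqrt{1-\Gamma}$. An energy-independent barrier changes $S_0$ into~\cite{Brouwer}
\[
S=-\rho+\sqrt{\Gamma}\,S_0(1-\rho S_0)^{-1}\sqrt{\Gamma}=\Gamma^{1/2}(1-S_0\rho)^{-1}(S_0-\rho)\Gamma^{-1/2}.
\]
Differentiating, we get $Q=A^{\dagger}Q_0A$ with $A=(1-\rho S_0)^{-1}\sqrt\Gamma$. Put
\be
P=AA^{\dagger}=1+\rho G+G^{\dagger}\rho,\qquad G=(S_0^{\dagger}-\rho)^{-1}.\label{eq:P}
\ee
Then $NQ$ has the same spectrum as $W^{-1}S_0^{1/2}PS_0^{-1/2}$. With $V=S_0^{1/2}\rho S_0^{1/2}$ we have
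\[
S_0^{1/2}PS_0^{-1/2}=(1-V)^{-1}+(1-V^\dagger)^{-1}-1\in\mathcal H_\beta .
\]
The law~\eqref{eq:W} is invariant under conjugation. Hence, jointly in law,
\be
\T_{\kk}=\tr X^{\kk},\qquad X=P^{1/2}W^{-1}P^{1/2},\label{eq:X}
\ee
where $P$ is independent of $W$ and is represented in~\eqref{eq:X} by any element of $\mathcal H_\beta$ with the same spectrum.

Throughout we assume that $\epsilon\leq\Gamma_a\leq1$ for a fixed $\epsilon>0$, so that $G$ and $P$ are bounded. The $\Gamma_a$ may depend on $N$ in any way, and the error terms in our $1/N$ expansions are uniform in them. The coefficients will belong to the ring
\[
\A=\Z[\gamma_1^{-1},\gamma_1,\gamma_2,\dots],\qquad\text{evaluated at }\gamma_k=\frac1N\sum_{a=1}^N\Gamma_a^k .
\]
The barrier is \emph{uniform} if $\Gamma$ is a scalar independent of $N$. In that case we write
\[
R=1-\Gamma,\qquad \xi=R/\Gamma,\qquad g=1+2\xi .
\]

\section{Iterative scheme for the correlators}
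\label{sec:scheme}
By~\eqref{eq:X} there are two independent averages to perform. We deal first with $S_0$ and then with $W$.

\subsection{Loop equations for the barrier}
A \emph{word} is a string of even length in the letters $\rho,G,G^\dagger$, in which $G$ occurs only in even positions and $G^\dagger$ only in odd positions. Its \emph{degree} is the number of letters $G$ and $G^\dagger$. Each $P^k$ is a sum of words. We abbreviate
\[
C(w_1,\dots,w_n)=C_n(\tr w_1,\dots,\tr w_n)
\]
and extend this notation multilinearly. If $w$ has degree $0$, then $\tr w$ is a constant in $\A$. If $w$ has degree $1$, then $C(w)=0$, because $G=\sum_{k\geq0}S_0(\rho S_0)^k$ and $e^{i\varphi}S_0$ has the same law as $S_0$.

Define two splitting operators by $\Delta\rho=\tilde\Delta\rho=0$,
\begin{align*}
\Delta G&=G\otimes(1+\rho G),&\Delta G^\dagger&=-(1+G^\dagger\rho)\otimes G^\dagger,\\
\tilde\Delta G&=(1+G\rho)\otimes G,&\tilde\Delta G^\dagger&=-G^\dagger\otimes(1+\rho G^\dagger),
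\end{align*}
and the Leibniz rule $\Delta(yy')=(\Delta y)(1\otimes y')+(y\otimes1)\Delta y'$, with the same rule for $\tilde\Delta$. The symbol $\sum_{\Delta w}$ denotes a sum over the terms $w'\otimes w''$ of $\Delta w$, signs included. Writing $\tilde y$ for the string $y$ read backwards, we set
\[
Dw=\sum_{\Delta w}w''w',\qquad \tilde Dw=\sum_{\tilde\Delta w}\tilde w'\tilde w'',\qquad \Theta w=\sum_{\tilde\Delta w}\tilde w'w''.
\]
The operator $\Delta$ splits a word into two words, and $\tilde\Delta$ splits it into two strings of odd length. Reversing a string of odd length preserves the parity of each position. Hence $Dw$, $\tilde Dw$ and $\Theta w$ are integer combinations of words. Let $D_2=D$ and $D_1=D_4=D+\tilde D$.

For $I=\{2,\dots,n\}$, $n\geq1$, and words $w$ and $w_I=(w_i)_{i\in I}$, the loop equation is
\begin{multline}
\sum_{\Delta w}\Big\{C(w',w'',w_I)+\sum_{J\subseteq I}C(w',w_J)\,C(w'',w_{I\setminus J})\Big\}\\
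+\frac{\eta}{\NN}C(\Theta w,w_I)+\frac1{\NN^2}\sum_{i\in I}C(wD_\beta w_i,w_{I\setminus\{i\}})=0.\label{eq:loop}
\end{multline}
It is derived in Appendix~\ref{app:calc}, together with the matrix identities
\be
GG^\dagger-G\rho^2G^\dagger=1+G\rho+\rho G^\dagger,\qquad \frac{1}{\NN^{2}}D_\beta P^k=\frac{2}{\beta N^2}DP^k.\label{eq:ids}
\ee

\subsection{Multi-point correlators of the barrier}
\label{sub:rec}
We now turn~\eqref{eq:loop} into a recursion. Let $w$ have degree $d\geq1$. We claim that $C(w,w_I)$ is an $\A$-linear combination of terms of the following five types, where $w',w''$ are words:
\begin{itemize}
\item[(a)] $C(w',w'',w_I)$;
\item[(b)] $\NN^{-1}C(w',w_I)$;
\item[(c)] $C(w',w_J)\,C(w'',w_{I\setminus J})$ with $\emptyset\neq J\neq I$;
\item[(d)] $\NN^{-2}C(w'D_\beta w_i,w_{I\setminus\{i\}})$;
\item[(e)] $C(w')\,C(w'',w_I)$ with $\deg w''<d$, and also $\deg w'<d$ if $n=1$.
\end{itemize}
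The empty word is allowed. We write $\equiv$ for equality modulo such combinations.

Every term of $\Delta w$ has $\deg w'+\deg w''\leq d+1$. If both degrees are positive, it contributes to~\eqref{eq:loop} only terms (a), (c) and (e), since words of degree one have mean zero. A factor of degree zero arises only if the last letter other than $\rho$ is $G$, or if the first such letter is $G^\dagger$. We are free to rotate $w$ cyclically by an even number of letters.

If $w$ does not contain $G^\dagger$, rotate it so that it ends with $G$. If it does not contain $G$, rotate it so that it begins with $G^\dagger$. In both cases~\eqref{eq:loop} reads $C(w,w_I)\equiv0$. Otherwise, rotate it into the form $w=\rho^{2j}w^\circ$ with $w^\circ=G^\dagger yG$. For every $j\geq0$, equation~\eqref{eq:loop} gives
\be
C(\rho^{2j}w^\circ,w_I)\equiv(\tr\rho^{2j})\,C(w^\circ,w_I).\label{eq:mixed}
\ee
On the other hand, by~\eqref{eq:ids},
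\[
\tr w^\circ-\tr\rho^2w^\circ=\tr y(1+G\rho+\rho G^\dagger).
\]
After a rotation by one letter, the right side is a sum of traces of words of degree less than $d$. Combining this with~\eqref{eq:mixed} for $j=1$, we get $\gamma_1C(w^\circ,w_I)\equiv0$. The claim now follows from~\eqref{eq:mixed}. Note that $\beta$ enters this recursion only through the terms (b) and the operator $\NN^{-2}D_\beta$.

\begin{lem}\label{lem:barrier}
For all words $w_1,\dots,w_n$, the quantity $\NN^{2(n-1)}C(w_1,\dots,w_n)$ has an asymptotic expansion in nonnegative powers of $1/\NN$ with coefficients in $\A$. There are elements $\sigma[k_1,\dots,k_n]\in\A$, independent of $\beta$, such that
\be
C(P^{k_1},\dots,P^{k_n})=\Big(\frac{2}{\beta N^2}\Big)^{n-1}\big(\sigma[k_1,\dots,k_n]+O(1/N)\big).\label{eq:sigma}
\ee
They are computed in finitely many steps by the above recursion, with the terms {\rm(a)} and {\rm(b)} omitted and $\NN^{-2}D_\beta$ replaced by $D$.
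\end{lem}
\begin{proof}
We use concentration of the Haar measure~\cite{MM}: a real function on $U(\NN)$ that is $L$-Lipschitz in the Hilbert--Schmidt norm deviates from its mean by more than $t$ with probability at most $2e^{-c\NN t^2/L^2}$, where $c>0$ is absolute. The real and imaginary parts of $\tr w$ have $L=O(N^{-1/2})$. Therefore $C(w)=O(1)$, and $C(w_1,\dots,w_n)=O(N^{-n})$ for $n\geq2$.

Let $\lambda_s(n)=n-1+\min(s,n-1)$. We show that, for every $s\geq1$,
\[
C(w_1,\dots,w_n)=O(N^{-\lambda_s(n)})\qquad\text{for all $n$ and all words.}
\]
The case $s=1$ has just been proved. To pass from $s$ to $s+1$ we use induction on $n$ and, for fixed $n$, on $\deg w_1$. Degree zero is trivial. The terms (a) and (b) are controlled by the bound for $s$, since $\lambda_s(n+1)$ and $1+\lambda_s(n)$ are both at least $\lambda_{s+1}(n)$. The terms (c) and (d) are controlled by the induction on $n$, since
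\[
\lambda_{s+1}(n_1)+\lambda_{s+1}(n+1-n_1)\geq\lambda_{s+1}(n),\qquad 2+\lambda_{s+1}(n-1)\geq\lambda_{s+1}(n).
\]
The terms (e) are controlled by the induction on the degree. Taking $s$ large, we see that all the rescaled cumulants $\NN^{2(n-1)}C(w_1,\dots,w_n)$ are bounded.

Now write the recursion in terms of rescaled cumulants. The terms (a) and (b) carry the factors $\NN^{-2}$ and $\NN^{-1}$, and the other terms carry no power of $\NN$. An expansion with error $O(N^{-h})$ and coefficients in $\A$ follows by induction on $(h,n,\deg w_1)$ in lexicographic order. The case $h=0$ is the bound just obtained.

Finally, take $w_i=P^{k_i}$ for $i\in I$. At leading order only (c), (d) and (e) survive, and they involve only cumulants of one word with powers of $P$. By the second identity in~\eqref{eq:ids}, the quantities $(\beta N^2/2)^{n-1}C(w,w_I)$ obey the same recursion for all three $\beta$, up to $O(1/N)$. It terminates because $(n,\deg w)$ decreases.
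\end{proof}

We collect the leading coefficients in the formal series
\be
m(x)=\sum_{k\geq1}\sigma[k]x^k,\qquad
B(x_1,\dots,x_n)=\frac{\delta_{n,2}}{(x_1-x_2)^2}+\sum_{k_1,\dots,k_n\geq1}\sigma[k_1,\dots,k_n]\prod_{i=1}^nx_i^{k_i-1},\label{eq:mB}
\ee
where $n\geq2$.

\subsection{The trace-insertion operator}
Let $P\in\mathcal H_\beta$ be a fixed positive definite matrix, and let $\avg{\cdot}_W$ denote the average over $W$. Put $p_j=\Tr P^j$ and $\partial_j=\partial/\partial p_j$. Let $\mathcal E_d$ be the span of the monomials $P^kp_{j_1}\cdots p_{j_l}$ with $k\geq1$ and $k+j_1+\dots+j_l=d$. For $N>d$ they are linearly independent functions of $P$. Define $\Lambda\colon\mathcal E_d\to\mathcal E_d$ by
\be
\Lambda(P^kf)=\sum_{j=1}^{k-1}P^{k-j}p_jf+b(k-1)P^kf+\frac2\beta\sum_{j\geq1}jP^{k+j}\partial_jf,\label{eq:Lambda}
\ee
where $f$ is a polynomial in the $p_j$. On such polynomials define
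\[
H_{\kk}f=\tr\big([(1-\Lambda/N)^{-1}P]^{\kk}f\big).
\]
From now on $N$ is large compared with the degrees involved. Then the moments of $W^{-1}$ that occur are finite, and $(1-\Lambda/N)^{-1}$ is a convergent geometric series.

\begin{lem}\label{lem:insert}
Let $\phi$ be a product of traces of powers of $X$, and let $\Phi_{\kk}=\avg{X^{\kk}\phi}_W$. Then
\be
(1-\Lambda/N)\Phi_{\kk}=P\Phi_{\kk-1}\qquad(\kk\geq1).\label{eq:Phi}
\ee
Consequently $\avg{\T_{\kk_1}\cdots\T_{\kk_v}}_W=H_{\kk_v}\cdots H_{\kk_1}1$.
\end{lem}
\begin{proof}
The map $P\mapsto\Phi_{\kk}$ commutes with conjugations, so $\Phi_{\kk}$ is diagonal when $P$ is. For $\kk\geq1$ its first entry is then a homogeneous polynomial in the entries of $P$, divisible by the first of them and symmetric in the others. Hence $\Phi_{\kk}\in\mathcal E_d$ for some $d$.

Let $(E_a)$ be an orthonormal basis of $\mathcal H_\beta$ for the form $\Tr MM'$, and set $\nabla=\sum_aE_a\partial_{E_a}$. For $M\in\mathcal H_\beta$,
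\[
\sum_aE_a\Tr(E_aM)=M,\qquad \sum_aE_aME_a=\frac\beta2\Tr M+\Big(1-\frac\beta2\Big)M,
\]
as one checks on diagonal $M$. These identities give
\be
\frac2\beta P\nabla=N+b+\Lambda\qquad\text{on }\mathcal E_d.\label{eq:nabla}
\ee
The substitution $W=P^{1/2}YP^{1/2}$ has Jacobian $(\det P)^{1+\beta(N-1)/2}$. So $Y=X^{-1}$ has density
\[
\mathrm{const}\cdot(\det P)^{\beta(2N+b)/2}(\det Y)^{\beta N/2}e^{-\beta N\Tr(PY)/2},
\]
with a constant independent of $P$. Differentiation under the integral sign yields
\[
\frac2\beta\nabla\Phi_{\kk}=(2N+b)P^{-1}\Phi_{\kk}-N\Phi_{\kk-1}.
\]
Together with~\eqref{eq:nabla} this is~\eqref{eq:Phi}. Iterating and taking the trace, we get $\avg{\T_{\kk}\phi}_W=H_{\kk}\avg{\phi}_W$.
\end{proof}

\section{Main Result}
\label{sec:main}
As in~\cite{CMSV}, we set
\[
F_{v,0}(z_1,\dots,z_v)=\beta^{1-v}\sum_{\kk_1,\dots,\kk_v\geq0}\alpha[\kk_1,\dots,\kk_v]z_1^{\kk_1}\cdots z_v^{\kk_v}.
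\]
Since $\T_0=1$, the only nonzero coefficient with a vanishing index is $\alpha[0]=1$. We assume $\kk_i\geq1$ from now on.

The result is expressed through the series~\eqref{eq:mB}. The following lemma evaluates them for a uniform barrier. We write $\N[\xi]$ for the polynomials in $\xi$ with nonnegative integer coefficients, and $c$ for constants independent of $N$.

\begin{lem}\label{lem:values}
For a uniform barrier,
\begin{align}
m(x)&=\frac{x}{\sqrt{1-2gx+x^2}},\label{eq:m}\\
B(x_1,x_2)&=\frac{1-g(x_1+x_2)+x_1x_2}{(x_1-x_2)^2\sqrt{(1-2gx_1+x_1^2)(1-2gx_2+x_2^2)}},\label{eq:B}
\end{align}
and $B(x_1,\dots,x_n)=0$ for $n\geq3$. All $\sigma[k]$ and $\sigma[k,l]$ belong to $\N[\xi]$. If $\beta=2$, each joint moment of the $p_k$ agrees, up to $O(N^cR^N)$, with that of a Gaussian family with means $N\sigma[k]$ and covariances $\sigma[k,l]$.
\end{lem}

A \emph{hypertree} on $\{1,\dots,v\}$ is a family $\mathfrak t$ of subsets $e$ of size at least two, called edges, which connects the $v$ vertices and satisfies $\sum_{e\in\mathfrak t}(|e|-1)=v-1$. If all edges have size two, it is an ordinary tree. We denote by $d_i$ the number of edges containing $i$, and put $x_e=(x_i)_{i\in e}$ and $(\kk)_d=\kk(\kk+1)\cdots(\kk+d-1)$. Finally, let $x(z)=z+O(z^2)$ be the series defined by
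\be
z=x\,(1-m(x)).\label{eq:curve}
\ee

\begin{theorem}\label{thm:1}
Let $\beta\in\{1,2,4\}$ and $\Gamma_1,\dots,\Gamma_N\in[\epsilon,1]$. Then~\eqref{eq:first} holds for all $v\geq1$, with $\alpha[\kk_1,\dots,\kk_v]\in\A$ independent of $\beta$. We have $F_{1,0}(z)=2-z/x(z)$ and, for $v\geq2$,
\begin{multline}
F_{v,0}(z_1,\dots,z_v)=\Big(\frac2\beta\Big)^{v-1}z_1\cdots z_v\\
\times\bigg\{\sum_{\mathfrak t}\prod_{i=1}^v\frac{\partial^{d_i-1}}{\partial z_i^{d_i-1}}\bigg[\prod_{i=1}^vx_i'\,x_i^{2d_i-2}\prod_{e\in\mathfrak t}B(x_e)\bigg]-\frac{\delta_{v,2}}{(z_1-z_2)^2}\bigg\},\label{eq:main}
\end{multline}
where $x_i=x(z_i)$, $x_i'=x'(z_i)$, and $\mathfrak t$ runs over the hypertrees on $\{1,\dots,v\}$. The coefficients are
\be
\alpha[\kk_1,\dots,\kk_v]=2^{v-1}\sum_{\mathfrak t}\,[x_1^{\kk_1}\cdots x_v^{\kk_v}]\prod_{i=1}^v\frac{(\kk_i)_{d_i-1}\,x_i^{d_i}}{(1-m(x_i))^{\kk_i+d_i-1}}\prod_{e\in\mathfrak t}B(x_e),\label{eq:coef}
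\ee
where $(x_i-x_j)^{-2}$ is expanded in powers of $x_i/x_j$ for $i<j$.

For a uniform barrier only ordinary trees contribute, and $m$ and $B$ are given by~\eqref{eq:m} and~\eqref{eq:B}.
\end{theorem}

\begin{rmk}
For ideal leads $g=1$, so that
\[
m(x)=\frac{x}{1-x},\qquad B(x_1,x_2)=\frac1{(x_1-x_2)^2},\qquad x(z)=\frac{1+z-\sqrt{z^2-6z+1}}{4}.
\]
In this case~\eqref{eq:main} gives in closed form the functions that are defined recursively in~\cite[Theorem~1]{CMSV}.
\end{rmk}

The first two cases of~\eqref{eq:main} are
\begin{align*}
F_{2,0}&=\frac{2z_1z_2}{\beta}\Big\{x_1'x_2'B(x_1,x_2)-\frac1{(z_1-z_2)^2}\Big\},\\
F_{3,0}&=\frac{4z_1z_2z_3}{\beta^2}\Big\{x_1'x_2'x_3'B(x_1,x_2,x_3)+\sum_{\rm cyclic}\frac{\partial}{\partial z_1}\big[x_1'x_2'x_3'\,x_1^2B(x_1,x_2)B(x_1,x_3)\big]\Big\}.
\end{align*}
Some coefficients are listed in Table~\ref{tab:I}. The entry $(1,1)$ agrees with the known variance of $\T_1$~\cite{LSSS,FS}, and at $\Gamma=1$ all entries agree with~\cite{CMSV}.

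\begin{proof}[Proof of Theorem~\ref{thm:1}]
\emph{Step 1: diagrams.} Expand each $(1-\Lambda/N)^{-1}$ in $H_{\kk}$ as a geometric series and follow the exponent of $P$, which we call the height. By~\eqref{eq:Lambda}, $H_{\kk}$ is a sum over \emph{excursions}. These are paths that start and end at height $0$, are positive in between, and consist of the following steps:
\begin{itemize}
\item exactly $\kk$ \emph{free} steps $+1$, the first step being one of them;
\item \emph{down} steps $-j$, which multiply by $p_j/N=\tr P^j$;
\item \emph{up} steps $+j$, which apply $\frac{2j}{\beta N}\partial_j$;
\item \emph{level} steps, which multiply by $b(k-1)/N$ at height $k$.
\end{itemize}
The last down step accounts for the trace.

Now expand $H_{\kk_v}\cdots H_{\kk_1}1$ by the Leibniz rule. Each up step becomes paired with a different down step of the same size $j$. That step lies earlier in the same excursion, or in an excursion with a smaller label. The pair has weight $2j/(\beta N^2)$. Next, average over $P$ with the moment-cumulant formula. The unpaired down steps are partitioned into blocks, and a block of steps of sizes $j_1,\dots,j_n$ has weight $C(P^{j_1},\dots,P^{j_n})$. A \emph{diagram} consists of $v$ excursions, a pairing and a partition into blocks. Its weight is the product of the weights of its pairs, level steps and blocks.

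Let $K=\sum\kk_i$. At each step of the expansion the current monomial has degree at most $K$, so the number of choices is bounded in terms of $K$. There are $K$ free steps and at most $K$ unpaired down steps. Every other step costs a factor $1/N$, and block weights are bounded. So the diagrams with $s$ steps have total absolute weight at most
\be
c^sN^{2K-s}.\label{eq:tail}
\ee
Thus the sum over diagrams converges absolutely for large $N$, and only finitely many diagrams matter at any given order in $1/N$.

Call a pair, or a block with at least two steps, a \emph{link}. Links join excursions into connected components, and the weight of a diagram is the product of the weights of its components. By Lemma~\ref{lem:insert} and Appendix~\ref{app:cumul},
\be
C_v(\T_{\kk_1},\dots,\T_{\kk_v})=\text{the total weight of the connected diagrams}.\label{eq:conn}
\ee

\emph{Step 2: power counting.} By~\eqref{eq:sigma}, a link with $n$ steps has weight $O(N^{-2(n-1)})$. In a connected diagram the numbers $n-1$ add up to at least $v-1$. Equality holds exactly when each link has its steps in distinct excursions and the links form a hypertree $\mathfrak t$. A level step costs a further factor $1/N$. This proves~\eqref{eq:first}.

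It also shows that $2^{1-v}\alpha$ is a sum over the diagrams of hypertree shape without level steps. In this sum a pair of size $j$ has weight $j$, and a block has weight $\sigma[j_1,\dots,j_n]$. In particular $\alpha$ lies in $\A$ and does not depend on $\beta$.

\emph{Step 3: counting excursions.} Fix $\mathfrak t$, the nature (pair or block) of each link, and the sizes of the linked steps. The excursions can then be chosen independently. Consider one with $\kk$ free steps and $d\geq1$ linked steps. The latter are distinguished by their edges. Let $-\ell$ be their total displacement. The remaining steps, say $n$ of them, are down steps forming singleton blocks, with weights $\sigma[j]$.

Delete the first step. What is left is a sequence of $L=\kk-1+d+n$ steps with sum $-1$, whose proper partial sums are all nonnegative. By the cycle lemma~\cite[Section~7.5]{GKP}, exactly one of the $L$ cyclic shifts of any integer sequence with sum $-1$ has this property. So the total weight of these excursions is
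\be
\sum_{n\geq0}\frac1L\,\frac{L!}{(\kk-1)!\,n!}\,[x^{\kk-\ell}]\,m(x)^n=[x^{\kk}]\frac{(\kk)_{d-1}\,x^{\ell}}{(1-m(x))^{\kk+d-1}}.\label{eq:cycle}
\ee
We now sum over the links. A block on an edge $e$ gives $\sum\sigma[k_e]\prod_{i\in e}x_i^{k_i}$. A pair on an edge $\{i<j\}$ has its down step in excursion $i$, and gives $\sum_{k\geq1}k(x_i/x_j)^k$. The total for the edge $e$ is $B(x_e)\prod_{i\in e}x_i$. This proves~\eqref{eq:coef}.

For $v=1$ we have $d=\ell=0$ and $n\geq1$. The left side of~\eqref{eq:cycle} then equals
\[
\frac1\kk[x^{\kk-1}]\frac{m'(x)}{(1-m(x))^{\kk}}=[z^{\kk}]\,m(x(z)),
\]
by Lagrange inversion. Since $m(x(z))=1-z/x(z)$, the formula for $F_{1,0}$ follows.

\emph{Step 4: generating functions.} Each homogeneous component of~\eqref{eq:main} involves finitely many $\sigma$'s. To deduce~\eqref{eq:main} from~\eqref{eq:coef}, we may therefore suppose that the sums in~\eqref{eq:mB} are finite. Let $\Psi$ be the expression in braces in~\eqref{eq:main}. Near the origin it is holomorphic off the diagonals $z_i=z_j$. We first show that it is holomorphic on them too.

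Consider a point where $z_1=z_2$ and no other variables coincide. A pole can only come from hypertrees containing the edge $\{1,2\}$. Group them according to the hypertree obtained by contracting this edge, and let $n$ be the degree of the merged vertex. The members of a group differ in the set $J$ of those $n$ edges that are attached to vertex $1$. Up to factors and derivatives in the other variables, the possibly singular part of their sum is
\be
\sum_{J\subseteq\{1,\dots,n\}}\frac{\partial^{|J|}}{\partial z_1^{|J|}}\frac{\partial^{n-|J|}}{\partial z_2^{n-|J|}}\bigg[\frac{x_1'x_2'}{(x_1-x_2)^2}\prod_{j\in J}f_j(z_1)\prod_{j\notin J}f_j(z_2)\bigg].\label{eq:group}
\ee
Here $f_j(z)=x(z)^2B(x(z),\dots)$ is the holomorphic factor attached to the $j$-th edge.

Put $f=\sum s_jf_j$ with small parameters $s_j$, and let $\zeta(z)$ solve $\zeta=z+f(\zeta)$. Lagrange's formula states that $h(\zeta)\zeta'=\sum_{k}(hf^k)^{(k)}/k!$ for holomorphic $h$. Applied in both variables, it identifies~\eqref{eq:group} with the coefficient of $s_1\cdots s_n$ in
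\[
\frac{y'(z_1)y'(z_2)}{(y(z_1)-y(z_2))^2}=\frac1{(z_1-z_2)^2}+\frac{\partial^2}{\partial z_1\partial z_2}\log\frac{y(z_1)-y(z_2)}{z_1-z_2},\qquad y=x\circ\zeta .
\]
The last term is holomorphic. So there is no pole if $n\geq1$. The case $n=0$ occurs only for $v=2$, where the pole has been subtracted. The remaining points of the diagonals form a set of codimension two, which is removable. Hence $\Psi$ is holomorphic at the origin.

Finally, write~\eqref{eq:coef} as a Cauchy integral over $|x_1|\ll\dots\ll|x_v|$. In each variable, substitute~\eqref{eq:curve} and integrate by parts:
\[
\oint\frac{(\kk)_{d-1}\,x^d\,h(x)}{(1-m(x))^{\kk+d-1}}\frac{\de x}{x^{\kk+1}}=\oint\frac{(\kk)_{d-1}}{z^{\kk+d-1}}\,x'x^{2d-2}h\,\de z=\oint\frac{\de z}{z^{\kk}}\frac{\partial^{d-1}}{\partial z^{d-1}}\big[x'x^{2d-2}h\big].
\]
The term $(z_1-z_2)^{-2}$ does not contribute to these integrals when $\kk_1,\kk_2\geq1$, by homogeneity. Thus $2^{1-v}\alpha[\kk_1,\dots,\kk_v]$ is the Taylor coefficient of $z_1^{\kk_1}\cdots z_v^{\kk_v}$ in $z_1\cdots z_v\Psi$, which is~\eqref{eq:main}. The last assertion of the theorem follows from Lemma~\ref{lem:values}.
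\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:values}]
The $\sigma$'s do not depend on $\beta$, so we take $\beta=2$. Let $r=\sqrt R$. An eigenvalue $e^{i\theta}$ of $S_0$ gives the eigenvalue $\pi(\theta)=\Gamma/|1-re^{i\theta}|^2$ of $P$. Define $\omega(x)=1+x+O(x^2)$ by
\be
\Gamma x=(1-1/\omega)(1-R\omega),\label{eq:omega}
\ee
and put $s=\sqrt{1-2gx+x^2}$. Then $\Gamma(g-x)=1/\omega+R\omega$, $\Gamma s=1/\omega-R\omega$ and $\omega'/\omega=1/s$. Therefore
\be
\sum_{k\geq1}x^k\pi(\theta)^k=\frac{\Gamma x}{1/\omega+R\omega-2r\cos\theta}=\frac xs\sum_{j\in\Z}(r\omega)^{|j|}e^{ij\theta}.\label{eq:fourier}
\ee
It follows that $p_k=N\pi_{k,0}+\sum_{j\geq1}\pi_{k,j}(\Tr S_0^j+\Tr S_0^{-j})$, with Fourier coefficients $\pi_{k,j}=O(j^{k-1}r^j)$. The term $j=0$ of~\eqref{eq:fourier} gives~\eqref{eq:m}.

We use the theorem of Diaconis and Shahshahani~\cite{DS,DE}. It states that the mean of $\prod_j(\Tr S_0^j)^{a_j}(\Tr S_0^{-j})^{a'_j}$ is unchanged if the $\Tr S_0^j$ are replaced by independent centred complex Gaussians of variance $j$, provided that $\sum ja_j$ and $\sum ja_j'$ are at most $N$. Both means vanish unless these two sums are equal. In a fixed product of the $p_k$, the terms in which both sums equal $\ell>N$ contribute $O(\ell^cR^\ell)$ in either model. Summing over $\ell$ gives the Gaussian approximation. Hence $\sigma[k_1,\dots,k_n]=0$ for $n\geq3$, and $\sigma[k,l]=2\sum_{j\geq1}j\pi_{k,j}\pi_{l,j}$.

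Write $\omega_i=\omega(x_i)$ and $s_i=s(x_i)$. By~\eqref{eq:fourier},
\be
\sum_{k,l\geq1}\sigma[k,l]x_1^{k-1}x_2^{l-1}=\frac{2R\omega_1\omega_2}{s_1s_2(1-R\omega_1\omega_2)^2}=\frac{\partial^2\Sigma}{\partial x_1\partial x_2},\qquad \Sigma=-2\log(1-R\omega_1\omega_2).\label{eq:Sigma}
\ee
Formula~\eqref{eq:B} now follows from
\be
x_1-x_2=\frac{(\omega_1-\omega_2)(1-R\omega_1\omega_2)}{\Gamma\omega_1\omega_2}\label{eq:diff}
\ee
and $1-g(x_1+x_2)+x_1x_2-s_1s_2=2R(\omega_1-\omega_2)^2/(\Gamma^2\omega_1\omega_2)$.

It remains to prove positivity. Let $u=re^{i\theta}/(1-re^{i\theta})$. Then
\[
\pi=1+u+\bar u,\qquad u\bar u=\xi(1+u+\bar u),\qquad -i\partial_\theta u=u+u^2 .
\]
By the second relation, every monomial in $u$ and $\bar u$ is an $\N[\xi]$-combination of $1$ and the powers $u^a,\bar u^a$, $a\geq1$. These powers have mean zero on the circle, so the mean of the monomial lies in $\N[\xi]$. Now $\sigma[k]$ is the mean of $\pi^k$. Likewise $\sigma[k,l]$ is the mean of $2\pi^l\cdot(-i\partial_\theta)(\pi^k)_+$, where $(\pi^k)_+$ is the part of $\pi^k$ spanned by the $u^a$. Both therefore lie in $\N[\xi]$.
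\end{proof}

\section{Further results on the cumulants}
\label{sec:more}
Identity~\eqref{eq:conn} is exact, so it also governs the corrections to~\eqref{eq:first}. For ideal leads, parts (ii) and (iii) below reduce to the integrality conjectured in~\cite{CMSV} and proved in~\cite{CDO}.

\begin{theorem}\label{thm:2}
Write $C_v=C_v(\T_{\kk_1},\dots,\T_{\kk_v})$.
\begin{itemize}
\item[(i)] Under the hypotheses of Theorem~\ref{thm:1}, $\NN^{2(v-1)}C_v$ has a complete asymptotic expansion in nonnegative powers of $1/\NN$, with coefficients in $\Z[\gamma_1^{-1},\gamma_1,\gamma_2,\dots]$.
\item[(ii)] For a uniform barrier, $2^{1-v}\alpha[\kk_1,\dots,\kk_v]\in\N[\xi]$.
\item[(iii)] For a uniform barrier and $\beta=2$, there are $a_h\in\N[\xi]$ such that
\[
N^{2(v-1)}C_v=\sum_{h\geq0}a_h(\xi)N^{-2h}+O(N^cR^N).
\]
For large $N$ the series converges to a rational function of $N$.
\end{itemize}
\end{theorem}
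\begin{proof}
(i) The weights of pairs and of level steps are integer multiples of $\NN^{-2}$ and $\NN^{-1}$ respectively. The weights of blocks have expansions over $\A$ by Lemma~\ref{lem:barrier}. By~\eqref{eq:tail} we may expand~\eqref{eq:conn} term by term.

(ii) By Step 2 above, $2^{1-v}\alpha$ is a polynomial in the $\sigma$'s with nonnegative integer coefficients. Now apply Lemma~\ref{lem:values}.

(iii) By Lemma~\ref{lem:insert}, the averages over $W$ are polynomials in the $p_k$ with coefficients rational in $N$. Replace the $p_k$ by the Gaussian family of Lemma~\ref{lem:values}. The moments, and hence the cumulants, change by $O(N^cR^N)$ and become rational in $N$. They are still given by~\eqref{eq:conn}. Since $b=0$, the only nonzero weights are now exactly $j/N^2$, $\sigma[k]$ and $\sigma[k,l]/N^2$.
\end{proof}

Table~\ref{tab:I} shows that a uniform barrier does not, in general, act on $\alpha$ by a power of $\Gamma$. For the Wigner time delay it does.

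\begin{theorem}\label{thm:3}
For a uniform barrier and all $v\geq2$,
\[
\alpha[\underbrace{1,\dots,1}_{v}]=\Gamma^{-v}\,\alpha[1,\dots,1]\big|_{\Gamma=1}.
\]
For $\beta=2$ the same scaling holds to all orders in $1/N$:
\[
C_v(\T_1,\dots,\T_1)=\Gamma^{-v}\,C_v(\T_1,\dots,\T_1)\big|_{\Gamma=1}+O(N^cR^N).
\]
\end{theorem}
\begin{proof}
Since $\alpha$ does not depend on $\beta$, it is enough to prove the second statement. Let $\beta=2$, $f_n=\avg{\T_1^n}_W$, and
\[
L_k=\sum_{j\geq1}(k+j)p_j\partial_{k+j}+\sum_{\substack{j+l=k\\ j,l\geq1}}jl\,\partial_j\partial_l-Nk\,\partial_k\qquad(k\geq0).
\]
By homogeneity, $L_0f_n=nf_n$. For diagonal $P$ we have $NP_{aa}\,\partial\T_1/\partial P_{aa}=X_{aa}$, and so $n\avg{X\T_1^{n-1}}_W=N\sum_jjP^j\partial_jf_n$. Insert this in~\eqref{eq:Phi} with $\kk=1$ and compare the coefficients of $P^k$. The result is
\be
L_kf_n=-n\,\delta_{k,1}f_{n-1}\qquad(k\geq1).\label{eq:vir}
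\ee

Let $\E$ be the Gaussian average of Lemma~\ref{lem:values}, and write $\omega(x)=\sum c_kx^k$, so that $c_0=c_1=1$. We claim that, for every polynomial $f$ in the $p_j$ that does not depend on $\Gamma$,
\be
\Gamma\partial_\Gamma\E f+\sum_{k\geq0}c_k\,\E L_kf=0.\label{eq:flow}
\ee
We use the Gaussian identities
\begin{align*}
\E p_jf&=N\sigma[j]\,\E f+\sum_l\sigma[j,l]\,\E\partial_lf,\\
\partial_\Gamma\E f&=N\sum_j\partial_\Gamma\sigma[j]\,\E\partial_jf+\frac12\sum_{j,l}\partial_\Gamma\sigma[j,l]\,\E\partial_j\partial_lf .
\end{align*}
Recall that $\sigma[j]=j[x^j]\log\omega$ and, by~\eqref{eq:Sigma}, $\sigma[j,l]=jl[x_1^jx_2^l]\Sigma$. With $\mathcal D=\Gamma\partial_\Gamma+\sum_i\omega(x_i)x_i\partial_{x_i}$, the left side of~\eqref{eq:flow} becomes
\be
N\sum_{j\geq1}j\,[x^j](\mathcal D\log\omega-\omega)\;\E\partial_jf+\sum_{j,l\geq1}jl\,\Big(\frac12[x_1^jx_2^l]\mathcal D\Sigma+c_{j+l}\Big)\E\partial_j\partial_lf.\label{eq:flow2}
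\ee
Introduce $q=(1-1/\omega)/\Gamma$. By~\eqref{eq:omega} and~\eqref{eq:diff},
\[
\omega=\frac1{1-\Gamma q},\qquad x=\frac{\Gamma q(1-q)}{1-\Gamma q},\qquad \Sigma=-2\log\frac{x_1-x_2}{q_1-q_2}.
\]
At fixed $q$ we have $\Gamma\partial_\Gamma x=x\omega$. So $\mathcal D$ is the derivative $\Gamma\partial_\Gamma$ at fixed $q_i$, and
\[
\mathcal D\log\omega=\omega-1,\qquad \mathcal D\Sigma=-2\,\frac{x_1\omega_1-x_2\omega_2}{x_1-x_2}=-2\sum_{j,l\geq0}c_{j+l}x_1^jx_2^l .
\]
Every coefficient in~\eqref{eq:flow2} thus vanishes, which proves~\eqref{eq:flow}.

By~\eqref{eq:vir} and~\eqref{eq:flow}, the moments $\mu_n=\E f_n$ satisfy $\Gamma\partial_\Gamma\mu_n=-n\mu_n+n\mu_{n-1}$. Equivalently,
\[
(\Gamma\partial_\Gamma+t\partial_t)\log\sum_{n=0}^v\mu_n\frac{t^n}{n!}=t+O(t^{v+1}).
\]
So for $v\geq2$ the corresponding $v$-th cumulant is proportional to $\Gamma^{-v}$. It differs from $C_v(\T_1,\dots,\T_1)$ by $O(N^cR^N)$, and it equals $C_v(\T_1,\dots,\T_1)$ at $\Gamma=1$, where $P=1$.
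\end{proof}

\begin{rmk}
Theorem~\ref{thm:3} carries the large-$N$ cumulants of~\cite{MS} over to every uniform barrier. In particular, the skewness and the excess kurtosis of $\T_1$ do not depend on $\Gamma$ at leading order. For $\beta=2$ and fixed $\Gamma$ and $n$, it gives $\avg{\T_1^n}=1+n(n-1)/(N\Gamma)^2+O(N^{-4})$, as conjectured in~\cite[Eq.~(53)]{NK}.
\end{rmk}

\begin{rmk}
The lower bound on the $\Gamma_a$ cannot simply be dropped. For $\beta=2$ and equivalent channels the variance of $\T_1$ is exactly $2(1-R^{N+1})/(\Gamma^2(N^2-1))$~\cite{FS}, so~\eqref{eq:first} fails when $N\Gamma$ stays bounded.
\end{rmk}

\begin{table}[ht]
\caption{Some values of $\alpha[\kk_1,\dots,\kk_v]$, for an arbitrary barrier (left) and for a uniform barrier (right).}
\label{tab:I}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cl|cl}
\hline\hline
$(2)$&$2/\gamma_1$&$(1,3)$&$(60+72\Gamma)/\Gamma^4$\\
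$(3)$&$6/\gamma_1^2$&$(2,2)$&$(72+80\Gamma+8\Gamma^2)/\Gamma^4$\\
$(4)$&$(20\gamma_1+2\gamma_2)/\gamma_1^4$&$(1,1,2)$&$(656+192\Gamma)/\Gamma^4$\\
$(1,1)$&$4/\gamma_1^2$&$(1,1,1,1)$&$5088/\Gamma^4$\\
$(1,2)$&$(16\gamma_1+8\gamma_2)/\gamma_1^4$&$(1,1,1,1,1)$&$437760/\Gamma^5$\\
$(1,1,1)$&$96\gamma_2/\gamma_1^5$&&\\
\hline\hline
\end{tabular}
\end{table}

\appendix

\section{Cumulants}
\label{app:cumul}
The cumulant $C_v(Y_1,\dots,Y_v)$ is the coefficient of $s_1\cdots s_v$ in $\log\avg{\exp\sum s_iY_i}$. Equivalently, the cumulants are the unique solution of the moment-cumulant formula
\[
\Big\langle\prod_{i\in I}Y_i\Big\rangle=\sum_{\Pi}\prod_{J\in\Pi}C_{|J|}(Y_J),\qquad I\subseteq\{1,\dots,v\},
\]
where $\Pi$ runs over the set partitions of $I$. Suppose that each of these moments is a sum over diagrams on $I$, with weights multiplicative over connected components. By uniqueness, the cumulants are then the sums over connected diagrams. For $v\geq2$, adding constants to the $Y_i$ does not change $C_v$. H\"older's inequality therefore bounds $|C_v|$ by a constant times $\prod_i\|Y_i-\avg{Y_i}\|_{L^v}$.

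\section{Identities in the loop equation}
\label{app:calc}
The law of $S_0$ is invariant under $S_0\mapsto S_0U$ if $\beta=2$, and under $S_0\mapsto\tilde US_0U$ otherwise, for every fixed unitary $U$. Hence $\avg{\delta_Yf}=0$ for smooth $f$, where $\delta_Y$ is the derivation
\[
\delta_YS_0=S_0Y+|\eta|\tilde YS_0,\qquad \delta_YS_0^\dagger=-YS_0^\dagger-|\eta|S_0^\dagger\tilde Y .
\]
This holds for antihermitian $Y$, and by complex linearity for all $Y$. Using $S_0^\dagger G=1+\rho G$, $GS_0^\dagger=1+G\rho$ and their adjoints, we find
\[
\delta_Yw=\sum_{\Delta w}w'Yw''+|\eta|\sum_{\tilde\Delta w}w'\tilde Yw'',\qquad \delta_Y\tr w=\tr(YD_\beta w).
\]
In the second formula we used that, for $\beta=1,4$, the matrices $\rho$, $G$ and $G^\dagger$ are fixed by $M\mapsto\tilde M$. For the matrix units $E_{jk}$ of size $\NN$,
\[
\sum_{j,k}E_{kj}ME_{jk}=\NN\tr M,\qquad \sum_{j,k}E_{kj}M\tilde E_{jk}=\eta\tilde M\quad(\beta=1,4).
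\]
Let $f=\exp\sum_{i\in I}s_i\tr w_i$. The identity $\sum_{j,k}\avg{\delta_{E_{jk}}(\tr(E_{kj}w)f)}=0$ becomes
\[
\Big\langle\Big(\sum_{\Delta w}\tr w'\tr w''+\frac\eta\NN\tr\Theta w+\frac1{\NN^2}\sum_{i\in I}s_i\tr(wD_\beta w_i)\Big)f\Big\rangle=0 .
\]
Dividing by $\avg f$ and extracting the coefficient of $\prod_{i\in I}s_i$ gives~\eqref{eq:loop}.

The first identity in~\eqref{eq:ids} is $GG^\dagger=(GS_0^\dagger)(S_0G^\dagger)=(1+G\rho)(1+\rho G^\dagger)$. The second is trivial for $\beta=2$. For $\beta=1,4$ it amounts to $\tilde DP^k=DP^k$. To prove this, define $P(S)$ by~\eqref{eq:P} for an arbitrary unitary $S$ in place of $S_0$, so that $P(S)^{-1}=(1-S^\dagger\rho)\Gamma^{-1}(1-\rho S)$. For real $x$ let $Z=1+\rho^2-x\Gamma$. With determinants of size $\NN$,
\begin{align*}
\det\Gamma\,\det(P(S)^{-1}-x)&=\det(Z-\rho S-S^\dagger\rho),\\
\det\Gamma\,\det(P(\tilde S)^{-1}-x)&=\det(Z-S\rho-\rho S^\dagger).
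\end{align*}
After multiplication by $1+x$, the two matrices on the right become $M^\dagger M-x^2$ and $MM^\dagger-x^2$, where $M=(1+x)\rho-S$. These have equal determinants. Hence $\tr P(S)^k=\tr P(\tilde S)^k$ for all unitary $S$. Take $S=S_0e^{tY}$ with $S_0=\tilde S_0$ and $Y$ antihermitian, and differentiate at $t=0$. This gives $\tr(YDP^k)=\tr(Y\tilde DP^k)$ for all such $Y$, as required.

\end{document}
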